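\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Conway--Gordon identities of higher order]{Conway--Gordon identities of higher order and the size of unavoidable links in spatial complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morishita and Nikkuni expressed the sum of the squared linking numbers of the Hamiltonian links of type $(p,q)$ in a spatial complete graph through its triangle-triangle links. They deduced that one of these linking numbers is at least $\sqrt{pq/90}$ in absolute value. We extend their identity to all even powers, and give an analogue for every Vassiliev invariant. We then determine, up to absolute constants, the least possible value of each power mean of the linking numbers, for links of each type. In particular, the largest unavoidable linking number of a Hamiltonian link with $p\le q$ has order $q\sqrt p$, and the number of vertices needed to force a linking number of size $m$ has order $m^{2/3}$. For every Vassiliev knot invariant of order exactly $d$, the largest unavoidable absolute value on $n$ vertices has order $n^{3d/2}$. For rectilinear embeddings it has order $n^{2d}$.
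\end{abstract}

\maketitle

\section{Introduction}

All embeddings considered here are piecewise linear. Let $K_n$ be the complete graph with vertices $1,\dots,n$. A {\it spatial embedding} of $K_n$ is an embedding $f\colon K_n\to\R^3$. We write $\Gamma_p(K_n)$ for the set of cycles of length $p$, and $\Gamma_{p,q}(K_n)$ for the set of unordered pairs of disjoint cycles of lengths $p$ and $q$. The image of such a pair is a link {\it of type $(p,q)$}. A knot or link in $f(K_n)$ is {\it Hamiltonian} if it passes through every vertex. The subject begins with the following theorem.

\begin{Theorem}[Conway--Gordon \cite{CG83}, Sachs \cite{S84}]\label{CG}
In every spatial embedding of $K_6$, the ten links of type $(3,3)$ have an odd sum of linking numbers.
\end{Theorem}

For Hamiltonian links in larger complete graphs, the following is known.

\begin{Theorem}[Morishita--Nikkuni \cite{MN21}]\label{MN}
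Let $p,q\ge3$ and $n=p+q$. Every spatial embedding $f$ of $K_n$ satisfies
\begin{align}
\sum_{\lambda\in\Gamma_{p,q}(K_n)}\lk(f(\lambda))^2&=(2-\delta_{pq})(n-6)!\sum_{\lambda\in\Gamma_{3,3}(K_n)}\lk(f(\lambda))^2,\label{MN1}\\
\max_{\lambda\in\Gamma_{p,q}(K_n)}|\lk(f(\lambda))|&\ge\sqrt{pq/90}.\label{MN2}
\end{align}
\end{Theorem}

Nikkuni \cite{N25} later found a shorter proof of (\ref{MN1}). A companion identity for the second coefficient $a_2$ of the Conway polynomial is in \cite{MN19}. Both identities concern Vassiliev invariants of order two. We shall extend (\ref{MN1}) to every order, and replace (\ref{MN2}) by an estimate of the correct magnitude.

It is convenient to use means instead of sums. For $p,q\ge3$ with $p+q\le n$, put
\[
\mu_r(f;p,q)=\Big(\frac1{|\Gamma_{p,q}(K_n)|}\sum_{\lambda\in\Gamma_{p,q}(K_n)}|\lk(f(\lambda))|^r\Big)^{1/r}\qquad(1\le r<\infty),
\]
and let $\mu_\infty(f;p,q)$ be the maximum of $|\lk(f(\lambda))|$. Since
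\[
|\Gamma_{p,q}(K_n)|=\frac{(2-\delta_{pq})\,n!}{8pq\,(n-p-q)!},
\]
the identity (\ref{MN1}) says that $\mu_2(f;p,q)^2=\frac{pq}9\mu_2(f;3,3)^2$.

A real-valued invariant $v$ of ordered oriented links extends to singular links by $v(L_\times)=v(L_+)-v(L_-)$. It is a {\it Vassiliev invariant of order at most $d$} if it vanishes whenever there are more than $d$ double points. Let $\bar v(f;p_1,\dots,p_l)$ be the mean of $v$ over the images of all ordered $l$-tuples of disjoint oriented cycles of lengths $p_1,\dots,p_l$.

\begin{Theorem}\label{identity}
Let $f$ be a spatial embedding of $K_n$.
\begin{enumerate}
\item Let $k\ge1$, $n\ge6k$, $p,q\ge2k+1$ and $p+q\le n$. Then
\[
\mu_{2k}(f;p,q)^{2k}=\sum_{a,b=2k+1}^{3k}L_a(p)L_b(q)\,\mu_{2k}(f;a,b)^{2k},
\]
where $L_a(x)=\frac xa\prod_{2k<j\le3k,\ j\ne a}\frac{x-j}{a-j}$.
\item Let $v$ be a Vassiliev invariant of $l$-component links of order at most $d$, where $d\ge1$. On the set where all $p_i\ge2d+1$ and $\sum p_i\le n$, the mean $\bar v(f;p_1,\dots,p_l)$ is a polynomial in $p_1,\dots,p_l$ of total degree at most $d$.
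\end{enumerate}
\end{Theorem}

The identity (\ref{MN1}) is the case $k=1$, $n=p+q$ of (1). By interpolation, (2) gives an identity of the same kind for every Vassiliev invariant. For example, if $v$ is a knot invariant and $n\ge3d+1$, its mean over the Hamiltonian knots is
\[
\bar v(f;n)=\sum_{a=2d+1}^{3d+1}\bar v(f;a)\prod_{2d<j\le3d+1,\ j\ne a}\frac{n-j}{a-j}.
\]

Next we determine how small the means $\mu_r$ can be, over the whole range of the parameters.

\begin{Theorem}\label{means}
There are absolute constants $c,C>0$ with the following property. Let $3\le p\le q$, $p+q\le n$ and $1\le r\le\infty$, and put
\[
\Lambda=\sqrt{pq\cdot\min\{r,\ pq,\ q\log(2n/q)\}}.
\]
\begin{enumerate}
\item Every spatial embedding $f$ of $K_n$ satisfies
\[
\mu_r(f;p,q)\ge c\Lambda\,\mu_1(f;3,3)\ge c\Lambda/10.
\]
\item Some spatial embedding $f$ of $K_n$ satisfies $\mu_r(f;p,q)\le C\Lambda$. For $r=\infty$, one embedding serves for all $p$ and $q$.
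\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{maxlk}
There is an absolute constant $C$ such that, for $3\le p\le q$ and $n=p+q$,
\[
\frac{\sqrt2}{45}\Big\lfloor\frac q3\Big\rfloor\sqrt{\Big\lfloor\frac p3\Big\rfloor}\ \le\ \min_f\max_{\lambda\in\Gamma_{p,q}(K_n)}|\lk(f(\lambda))|\ \le\ Cq\sqrt p.
\]
The least $n$ for which every spatial embedding of $K_n$ contains a $2$-component link with $|\lk|\ge m$ lies between two positive constant multiples of $m^{2/3}$.
\end{Corollary}

This improves (\ref{MN2}) by a factor of order $\sqrt n$, and no further gain in order is possible. Flapan \cite{F02} showed that $O(m^2)$ vertices force $|\lk|\ge m$. Shirai and Taniyama \cite{ST03} reduced this to $12m$, and they showed that $96\sqrt m$ vertices force a knot with $|a_2|\ge m$. To our knowledge, the resulting orders $n$ for $\lk$ and $n^2$ for $a_2$ had not been improved. The next theorem shows that the correct order for $a_2$ is $n^3$, and settles the same question for all Vassiliev knot invariants.

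\begin{Theorem}\label{knots}
Let $v$ be a Vassiliev invariant of oriented knots of order exactly $d\ge2$. There are constants $c_v,C_v>0$ such that the following hold.
\begin{enumerate}
\item For all sufficiently large $n$, every spatial embedding of $K_n$ contains an oriented Hamiltonian knot $K$ with $|v(K)|\ge c_vn^{3d/2}$.
\item For every $n$ there is a spatial embedding of $K_n$, independent of $v$, in which every knot $K$ satisfies $|v(K)|\le C_vn^{3d/2}$.
\end{enumerate}
\end{Theorem}

Theorem \ref{identity} is proved in Section 2, and Theorem \ref{means} and Corollary \ref{maxlk} in Section 3. The two parts of Theorem \ref{knots} occupy Sections 4 and 5. Section 6 treats rectilinear embeddings.

In the proofs, $\E$ denotes expectation, and $c,C$ are positive constants which may change from line to line. We suppress $f$ in linking numbers, and extend $\lk$ bilinearly to real $1$-cycles with disjoint supports.

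\section{Proof of Theorem \ref{identity}}

Given a diagram of $f(K_n)$ and two disjoint oriented edges $e,e'$, let $w(e,e')$ be the sum of the signs of the crossings between them. It changes sign when either edge is reversed. For disjoint oriented cycles,
\begin{equation}\label{lkw}
\lk(\gamma,\gamma')=\frac12\sum_{e\subset\gamma,\ e'\subset\gamma'}w(e,e').
\end{equation}
The first part of the theorem follows by expanding a power of this sum. Similar expansions are used for models of random links in \cite{EHLN16,BK25}.

\begin{proof}[Proof of Theorem \ref{identity} {\rm(1)}]
Map the vertices of an oriented $p$-cycle and an oriented $q$-cycle to $K_n$ by a uniformly random injection. Call the resulting edges $e_i$ $(i\in\mathbb Z/p)$ and $e'_j$ $(j\in\mathbb Z/q)$. By (\ref{lkw}),
\[
\mu_{2k}(f;p,q)^{2k}=4^{-k}\sum_{\mathbf i\in(\mathbb Z/p)^{2k}}\ \sum_{\mathbf j\in(\mathbb Z/q)^{2k}}\E\prod_{t=1}^{2k}w(e_{i_t},e'_{j_t}).
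\]
The {\it pattern} of $\mathbf i$ records the pairs $(s,t)$ with $i_t=i_s$ and those with $i_t=i_s+1$. Since $p>2k$, the edges $e_{i_t}$ form a union of disjoint paths, say $h$ paths with $m$ edges in all. The pattern determines these paths and their labels. Hence the expectation above depends only on $f$ and the two patterns, and not on $p$ or $q$.

To obtain a tuple with a given pattern, we place the first path, order the other paths, and distribute the $p-m$ unused edges among $h$ nonempty gaps. The number of tuples is therefore
\[
p\,(h-1)!\binom{p-m-1}{h-1}=p\prod_{s=1}^{h-1}(p-m-s),
\]
for every $p>2k$. If $h>k$, some path is a single edge occurring only once in the product. Exchanging the images of its two ends changes the sign of the product, so the expectation is zero. The same statements hold for $\mathbf j$.

Thus $\mu_{2k}(f;p,q)^{2k}$ is given by a polynomial which has degree at most $k$ in each of $p,q$ and is divisible by $pq$. Lagrange interpolation at $0,2k+1,\dots,3k$ in each variable gives the formula.
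\end{proof}

For the second part we use Goussarov's interdependent modifications. Let $J_1,\dots,J_m$ be closed intervals with disjoint interiors in a union of oriented circles. Consider singular links $L_x$, $x\in\{\pm1\}^m$, parametrized by these circles, with the following properties:
\begin{itemize}
\item on $J_i$, the link $L_x$ is an arc $P_i^{x_i}$ depending only on $x_i$;
\item elsewhere, $L_x$ does not depend on $x$;
\item $L_x$ has $j$ double points, and none lies on the arcs $P_i^{x_i}$.
\end{itemize}
We call this a {\it system with $m$ detours and $j$ double points}. Put
\[
\Delta=\sum_xx_1\cdots x_m\,v(L_x),\qquad D_i=P_i^+-P_i^-.
\]
For a knot invariant $v$ of order at most $d$, the value on a singular knot with $d$ double points depends only on its chord diagram. We denote it by $W_v(\Pi)$, where the chord diagram is written as a pairing $\Pi$ of $\{1,\dots,2d\}$.

Part (1) of the next lemma is essentially due to Goussarov \cite{G98}; see also \cite{BN02,OT01}. For $v=a_2$, part (2) goes back to Taniyama and Yasuhara \cite{TY01}. We include a proof of the form that we need.

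\begin{Lemma}\label{detour}
Let $v$ have order at most $d$.
\begin{enumerate}
\item If $m+2j>2d$, then $\Delta=0$.
\item Suppose that there is one circle, $j=0$, $m=2d$, and the $J_i$ are disjoint and numbered in cyclic order. Then
\[
\Delta=\sum_\Pi W_v(\Pi)\prod_{\{a,b\}\in\Pi}\lk(D_a,D_b).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (2) more generally for $m+2j=2d$. In that case $\Pi$ pairs the $m$ intervals, and the $j$ chords of the double points are added to it in $W_v(\Pi)$. Both assertions are clear for $m=0$, and we use induction on $m$.

Deform $P_1^-$ to $P_1^+$, with ends fixed, by a homotopy in general position with respect to the fixed part and all the other arcs $P_b^\pm$. The skein relation writes $\Delta$ as a sum over the moments at which the moving arc passes through something.

A passage through itself or through the fixed part contributes, up to sign, the sum $\Delta$ of a system with $m-1$ detours and $j+1$ double points. This is zero by induction. A passage through $P_b^\epsilon$ contributes $\eta\epsilon$ times the sum for a system with $m-2$ detours and $j+1$ double points, in which $x_b$ is frozen at $\epsilon$. Here $\eta$ is the sign of the crossing after the passage. A passage through a point common to $P_b^+$ and $P_b^-$ gives one such term for each.

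In case (1) all these terms vanish by induction. In case (2), the sum of the numbers $\eta\epsilon$ for a fixed $b$ is $\lk(D_1,D_b)$. The induction hypothesis then gives exactly the terms with $\{1,b\}\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity} {\rm(2)}]
Let $\partial_i$ be the forward difference in $p_i$. By Newton's interpolation formula, it suffices to prove
\begin{equation}\label{diff}
\partial_1^{\alpha_1}\cdots\partial_l^{\alpha_l}\,\bar v(f;p_1,\dots,p_l)=0
\end{equation}
whenever $\sum\alpha_i=d+1$, all $p_i\ge2d+1$, and $\sum p_i+d+1\le n$.

Take disjoint oriented cycles of lengths $p_1,\dots,p_l$. Choose $d+1$ edge-disjoint subpaths, with $\alpha_i$ of them on the $i$th cycle, so that one has length one and the other $d$ have length two. Give each subpath its own unused vertex $c$. Replace the short subpath $az$ by the formal combination $acz-az$, and each long subpath $abz$ by
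\begin{equation}\label{slot}
abcz+acbz-abz-acz.
\end{equation}
Multilinear expansion gives a formal combination $\Xi$ of tuples of cycles. The mean of $v(f(\Xi))$ over all relabellings of the vertices is $2^d$ times the left side of (\ref{diff}). So it is enough to show that $v(f(\Xi))=0$.

For a long subpath, the graph with edges $ab,ac,bc,bz,cz$ meets the rest of the configuration only at $a$ and $z$. Thicken its image to a handlebody $N$ with $f(a),f(z)\in\partial N$. We can do this so that $N$ meets the other edges in use, and the other handlebodies, only at these two points. In $N$, the four signed paths in (\ref{slot}) are homotopic, with ends fixed, to the four terms of
\[
(abca-a)\cdot(acz-acbz),
\]
where $a$ denotes the constant path. Move the junction of the two factors into the interior of $N$ and put the paths in general position. The product becomes two consecutive detours.

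Homotopic arcs in $N$ differ by isotopies and crossing changes in $N$. Hence, in computing $v(f(\Xi))$, we may replace (\ref{slot}) by a pair of detours plus a signed sum of arcs with one double point each. The short subpath gives one more detour. After expansion, every resulting system has $m+2j=2d+1$, and Lemma \ref{detour} (1) applies.
\end{proof}

\section{Proof of Theorem \ref{means}}

We prepare two lemmas, one for each part of the theorem. Write $[abc]$ for the oriented triangle $ab+bc+ca$. A {\it switch} is a sequence $\sigma=(a,b,c,z)$ of four distinct vertices. Its {\it states} $+1$ and $-1$ are the paths $abcz$ and $acbz$. Their difference is the $1$-cycle
\[
D(\sigma)=[abc]+[bcz].
\]
For cycles of length three only, we also allow the {\it degenerate} switch with $z=a$, for which $D(\sigma)=2[abc]$. Changing the state of a switch in a cycle does not change the vertex set of the cycle. A $p$-cycle contains $\lfloor p/3\rfloor$ edge-disjoint switches, and their states can be chosen independently. Direct calculation gives
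\begin{equation}\label{four}
D(a,b,c,z)+D(b,c,a,z)+D(c,a,b,z)=4[abc].
\end{equation}

\begin{Lemma}\label{switch}
Put $\mu=\mu_1(f;3,3)$. Then $\mu\ge1/10$. If two disjoint switches $\sigma,\sigma'$ are relabelled by a uniformly random permutation of the vertices, then
\[
\E|\lk(D(\sigma),D(\sigma'))|\ge\tfrac{16}9\mu.
\]
\end{Lemma}

\begin{proof}
The first assertion follows from Theorem \ref{CG}. By (\ref{four}), sixteen times the linking number of two random disjoint triangles is a sum of nine terms, each distributed as $\lk(D(\sigma),D(\sigma'))$. This proves the second assertion. For a degenerate switch, a factor $4/3$ is replaced by $2$.
\end{proof}

Suppose that disjoint cycles contain switches $\sigma_i$ and $\sigma'_j$. Let $\gamma_x$ and $\gamma'_y$ be the cycles with states $x$ and $y$. Since $\gamma_x-\gamma_{-x}=\sum x_iD(\sigma_i)$, we have
\begin{equation}\label{polar}
\max_{\pm,\pm}|\lk(\gamma_{\pm x},\gamma'_{\pm y})|\ge\frac14\Big|\sum_{i,j}x_iy_j\lk(D(\sigma_i),D(\sigma'_j))\Big|.
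\end{equation}
For independent uniform signs $\xi_1,\dots,\xi_k$, Khintchine's inequality with Szarek's constant \cite{Sz76} gives
\begin{equation}\label{khin}
\E\Big|\sum a_i\xi_i\Big|\ge\Big(\frac12\sum a_i^2\Big)^{1/2}\ge(2k)^{-1/2}\sum|a_i|.
\end{equation}
Let $\av(M)$ be the mean absolute value of the entries of a real $k\times l$ matrix $M$. Choosing $x$ at random and then $y$ optimally, we obtain
\begin{equation}\label{GB}
\max_{x\in\{\pm1\}^k,\ y\in\{\pm1\}^l}x^{\sf T}My\ge l\sqrt{k/2}\,\av(M).
\end{equation}
This is the classical estimate for the Gale--Berlekamp switching game; compare \cite{BS71}.

We now construct the embeddings for the upper bounds. Place $1,\dots,n$ in order on a parabola and draw the edges as segments, with no three through one crossing. Write $e^-<e^+$ for the ends of an edge $e$. Let $R_{ik}$ be independent uniform signs for $i<k$, and put $R_{ik}=0$ for $i\ge k$. When $e^-<e'^-<e^+<e'^+$, choose the crossing of $e$ and $e'$ to have sign $R_{e^-e'^-}$, both edges being oriented increasingly. Call the resulting embedding $f_R$. We put $w(e,e')=0$ if $e,e'$ share a vertex.

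The function
\[
\phi(u)=u\big(1+\log(2n/u)\big)\qquad(0<u\le2n)
\]
is increasing. It satisfies $u\le\phi(u)\le2n$ and $\phi(2^{-j}u)\le2^{-j}(1+j)\phi(u)$ for $j\ge0$. The bisection in the next proof follows de la Vega's argument for random tournaments \cite{dlV83}.

\begin{Lemma}\label{random}
There is an absolute constant $C$ such that, with probability at least $3/4$, the embedding $f_R$ has the following property. If $S,T$ are nonempty sets of oriented edges, each contained in an oriented cycle, and $g,g'$ take values in $[-1,1]$, then
\begin{equation}\label{disc}
\Big|\sum_{e\in S,\ e'\in T}g(e)g'(e')w(e,e')\Big|\le C\sqrt{|S||T|\,\phi(|S|+|T|)}.
\end{equation}
\end{Lemma}

\begin{proof}
There are at most $\binom{2n}u\le\exp\phi(u)$ pairs of vertex sets $A,B$ with $|A|+|B|=u$. By Hoeffding's inequality, a given pair of nonempty sets violates
\begin{equation}\label{rect}
\Big|\sum_{i\in A,\ k\in B}R_{ik}\Big|\le3\sqrt{|A||B|\,\phi(u)}
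\end{equation}
with probability at most $2\exp(-9\phi(u)/2)$. Since $2\sum_{u\ge2}\exp(-7u/2)<1/4$, all these inequalities hold with probability at least $3/4$. Assume that they do.

We claim that, for all real functions $\alpha$ on $A$ and $\beta$ on $B$,
\begin{equation}\label{stair}
\Big|\sum_{\alpha(i)<\beta(k)}R_{ik}\Big|\le C\sqrt{|A||B|\,\phi(u)}.
\end{equation}
List the disjoint union of $A$ and $B$ by increasing value, putting elements of $B$ first in case of a tie. Bisect this list repeatedly, as evenly as possible. Each piece that is bisected gives a rectangle, formed by the elements of $A$ in its first half and the elements of $B$ in its second half. These rectangles partition the range of summation. At depth $j$ they have disjoint sides, and come from pieces of size at most $u_j=\min\{u,2^{1-j}u\}$. By (\ref{rect}) and the Cauchy--Schwarz inequality, their total contribution is at most $3\sqrt{|A||B|\phi(u_j)}$. Summing over $j$ proves (\ref{stair}).

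In (\ref{disc}) we may assume by bilinearity that $g,g'$ take the values $\pm1$. Split $S$ and $T$ according to these values, and according to whether an edge is oriented increasingly or decreasingly. In each part the smaller ends of the edges are distinct. For increasingly oriented edges, $w(e,e')$ is the sum of
\[
R_{e^-e'^-}\big(\mathbf 1[e^+<e'^+]-\mathbf 1[e^+<e'^-+1]\big)
\]
and the same expression with $e,e'$ exchanged. Indexing the edges by their smaller ends, we obtain a bounded number of sums of the form (\ref{stair}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{means}]
(1) If $q=3$, then $\Lambda\le9$ and $\mu_r(f;3,3)\ge\mu$, so the assertion holds. Let $q\ge4$. Put $k=\lfloor p/3\rfloor$, $l=\lfloor q/4\rfloor$ and
\begin{gather*}
t=\min\{\lfloor r\rfloor,l\},\qquad s=\min\Big\{\lfloor r/t\rfloor,\ k,\ 1+\Big\lfloor\log_2\frac{n-p}q\Big\rfloor\Big\},\\
g=\lfloor k/s\rfloor,\qquad h=\lfloor l/t\rfloor,\qquad N=2^{s-1}t.
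\end{gather*}
Then $st\le r$, $sg\ge p/10$, $th\ge q/14$ and $4Nh\le n-p$. If $s=\lfloor r/t\rfloor$, then $st\ge r/2$; otherwise $t=l$. Using $n-p\ge n/2$, we get in either case
\begin{equation}\label{st}
st\ge c\min\{r,\ pq,\ q\log(2n/q)\}.
\end{equation}

Fix a $p$-cycle containing $s$ groups of $g$ switches. On the remaining vertices fix $N$ groups of $h$ switches, all mutually disjoint. For each set $U$ of $t$ of these $N$ groups, fix a $q$-cycle which avoids the $p$-cycle and contains the switches of the groups in $U$. This is possible because $4th\le q\le n-p$. Now relabel the vertices at random, and give each switch $\sigma$ an independent uniformly random state $\xi_\sigma$.

By choosing $U$ and reversing the states in some entire groups, we obtain an indexed family $\mathcal F$ of links with
\[
|\mathcal F|=2^{s+t}\binom Nt\le2^s(3\cdot2^s)^t\le12^{st}.
\]
Each member is uniformly distributed in $\Gamma_{p,q}(K_n)$. Since $st\le r$,
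\begin{equation}\label{family}
\E\max_{\mathcal F}|\lk|\le|\mathcal F|^{1/r}\mu_r(f;p,q)\le12\,\mu_r(f;p,q).
\end{equation}

Associate with each group the $1$-cycle $\sum\xi_\sigma D(\sigma)$. Let $M$ be the $s\times N$ matrix of linking numbers between the groups of the two kinds. Lemma \ref{switch} and two applications of (\ref{khin}) give
\[
\E|M_{ab}|\ge\tfrac89\mu\sqrt{gh}.
\]
Count zero as positive. Up to an overall sign, the columns of $M$ have at most $2^{s-1}$ sign patterns. We can therefore divide them into at most $N/t+2^{s-1}=2^s$ packets, each having at most $t$ columns and a common pattern up to sign. One packet carries at least a fraction $2^{-s}$ of $\sum|M_{ab}|$.

Enlarge this packet to a set $U$ of $t$ columns. Let $x$ be its pattern, and for $b\in U$ let $y_b$ be the sign of $\sum_ax_aM_{ab}$. Applying (\ref{polar}) with the groups reversed according to $x$ and $y$, we get
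\[
\max_{\mathcal F}|\lk|\ge2^{-s-2}\sum_{a,b}|M_{ab}|.
\]
Taking expectations and using (\ref{family}), we obtain
\[
12\,\mu_r(f;p,q)\ge\frac{\mu}9\,st\sqrt{gh}\ge\frac{\mu}{9\sqrt{140}}\sqrt{pq\cdot st}.
\]
Now (\ref{st}) gives (1).

(2) If $f_R$ satisfies (\ref{disc}), then (\ref{lkw}) gives
\[
\mu_\infty(f_R;p,q)\le\min\big\{pq/2,\ C\sqrt{pq\,\phi(2q)}\big\}
\]
for all $p\le q$. This settles $r=\infty$, and the same bound holds for every $\mu_r$.

Let $r<\infty$. The linking number of a fixed pair of cycles is a linear combination of at most $pq$ of the signs $R_{ik}$, with coefficients of absolute value at most $2$. By the upper Khintchine inequality, its $r$th absolute moment is at most $(4rpq)^{r/2}$. Average over the pairs and apply Markov's inequality. It follows that $\mu_r(f_R;p,q)\le4\sqrt{rpq}$ with probability at least $1/2$. Some $R$ satisfies both this and (\ref{disc}).
\end{proof}

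\begin{proof}[Proof of Corollary \ref{maxlk}]
Take a random Hamiltonian pair with $\lfloor p/3\rfloor$ and $\lfloor q/3\rfloor$ switches. By Lemma \ref{switch}, for some outcome the matrix of their linking numbers has $\av(M)\ge16/90$. Then (\ref{polar}) and (\ref{GB}) give the lower bound. The upper bound is Theorem \ref{means} (2).

Taking $p=\lfloor n/2\rfloor$, we see that every embedding of $K_n$ with $n\ge6$ has a link with $|\lk|\ge cn^{3/2}$. By Theorem \ref{means} (2), some embedding has $|\lk|\le Cn^{3/2}$ for all its links. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{knots}: Lower bound}

We want to apply Lemma \ref{detour} (2) in a situation where only one pairing contributes. For this we need linking matrices of large rank. In this section and the next, constants may depend on $v$.

\begin{Lemma}\label{rank}
For every positive even $m$ there is $n_0$ such that every spatial embedding of $K_{n_0}$ has mutually disjoint switches $\sigma_1,\dots,\sigma_m,\sigma'_1,\dots,\sigma'_m$ with
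\[
\det\big(\lk(D(\sigma_i),D(\sigma'_j))\big)\ne0.
\]
\end{Lemma}

\begin{proof}
Colour each set of six vertices $u_1<\dots<u_6$ by the parity of $\lk([u_1u_2u_3],[u_4u_5u_6])$. For large $n_0$, Ramsey's theorem gives $8m$ vertices all of whose six-element subsets have the same colour $\epsilon$. Divide the first $6m$ of them into $m$ consecutive sextuples.

Ten integers with an odd sum include both parities. So by Theorem \ref{CG}, the $i$th sextuple contains disjoint triangles $T_i,T'_i$ with $\lk(T_i,T'_i)\equiv\epsilon+1\pmod2$. For $i\ne j$ we have $\lk(T_i,T'_j)\equiv\epsilon$. Hence
\[
\det\big(\lk(T_i,T'_j)\big)\equiv1+m\epsilon\equiv1\pmod2.
\]
Give each triangle its own fourth vertex from the remaining $2m$, and expand each row and column by (\ref{four}). One of the resulting determinants is nonzero.
\end{proof}

\begin{Lemma}\label{far}
Let $m=\rho d$ with integers $\rho\ge1$, $d\ge2$. Let $M$ be a square integer matrix of size at least $m$, and suppose that a proportion at least $\delta$ of its $m\times m$ minors are nonzero. Then every real matrix $M'$ of the same size and of rank at most $\rho$ satisfies
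\[
\av(M)\,\av(M-M')^{d-1}\ge(\delta/m^2)^d.
\]
\end{Lemma}

\begin{proof}
Let $N$ be a random $m\times m$ submatrix of $M$, and $N'$ the corresponding submatrix of $M'$. Write $|N|$ for the sum of the absolute values of the entries. All singular values of $N$ are at most $|N|$, and all but the largest $\rho$ are at most $|N-N'|$. Thus
\[
|\det N|\le\big(|N|\,|N-N'|^{d-1}\big)^\rho.
\]
The left side is at least $1$ with probability at least $\delta$. By H\"older's inequality,
\[
\delta\le\E\big[(|N|\,|N-N'|^{d-1})^{1/d}\big]\le m^2\big(\av(M)\av(M-M')^{d-1}\big)^{1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots} {\rm(1)}]
Put $\rho=4d$, $m=\rho d$, $k=\lfloor n/(8d)\rfloor$ and $\delta=1/n_0!$, with $n_0$ as in Lemma \ref{rank}. Assume that $k\ge n_0$. Take $d$ disjoint sets of $8k$ vertices, and divide each at random into two groups of $k$ disjoint switches. Let $M_i$ be the $k\times k$ linking matrix between the two groups in the $i$th set.

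By Lemma \ref{rank}, applied to the subsets of size $n_0$, each $m\times m$ minor of $M_i$ is nonzero with probability at least $\delta$. So we can choose the switches in such a way that every $M_i$ satisfies the hypothesis of Lemma \ref{far}. Number the sets so that $A=\av(M_1)$ is the largest of the numbers $\av(M_i)$.

We construct real $1$-cycles $Z_i,Z'_i$, one for each group in the $i$th set. Each will be a combination of the cycles $D(\sigma)$ of its group, with coefficients in $[-1,1]$. Cycles with different indices $i$ will have linking number zero, while
\begin{equation}\label{pairs}
|\lk(Z_1,Z'_1)|\ge ck^{3/2}A,\qquad|\lk(Z_i,Z'_i)|\ge ck^{3/2}A^{-1/(d-1)}\quad(i\ge2).
\end{equation}
For $i=1$ we use (\ref{GB}). Let $i\ge2$. The coefficient vectors for which $Z_i$ has linking number zero with all the cycles of smaller index form a subspace of $\R^k$ of codimension at most $2d$. There is a projection $P$ onto this subspace whose norm, for the maximum norm on $\R^k$, is at most $2d+1$. Indeed, lifting an Auerbach basis of the quotient to unit vectors gives a complementary projection of norm at most $2d$. Let $P'$ be the corresponding projection for $Z'_i$.

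The matrix $M_i-P^{\sf T}M_iP'$ has rank at most $4d$. Lemma \ref{far} therefore gives
\[
\av(P^{\sf T}M_iP')\ge cA^{-1/(d-1)}.
\]
Choose $x,y$ by applying (\ref{GB}) to $P^{\sf T}M_iP'$. The coefficient vectors $Px/(2d+1)$ and $P'y/(2d+1)$ then define suitable cycles $Z_i,Z'_i$.

Since $v$ has order exactly $d$, there is a pairing $\Pi_0$ with $W_v(\Pi_0)\ne0$. Form an oriented Hamiltonian cycle which runs through the $2d$ groups one after another. Arrange that the two groups of the $i$th set occupy the positions of the $i$th pair of $\Pi_0$. Let $F(x)$ be the value of $v$ on its image when the switches have states $x\in\{\pm1\}^{2dk}$. Extend $F$ to a multilinear polynomial. The maximum of $|F|$ on $[-1,1]^{2dk}$ is attained at a vertex of this cube.

By Lemma \ref{detour} (1), $F$ has degree at most $2d$. Let $F_0$ be the part of $F$ which is odd in each group of variables. It is an average of the polynomials $\pm F$ with some groups negated, so $|F_0|\le\max|F|$ on the cube. Its monomials have exactly one variable from each group. Their coefficients are $4^{-d}$ times the sums in Lemma \ref{detour} (2). Evaluate $F_0$ at the coefficients of the cycles $Z_i,Z'_i$. Every pairing other than $\Pi_0$ contributes zero, so (\ref{pairs}) gives
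\[
\max|F|\ge4^{-d}|W_v(\Pi_0)|\prod_{i=1}^d|\lk(Z_i,Z'_i)|\ge ck^{3d/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{knots}: Upper bound}

Fix an embedding $f_R$ satisfying (\ref{disc}), and an oriented cycle $\gamma$ with consecutive edges $e_1,\dots,e_p$. For $a<b$ put $w_{ab}=w(e_a,e_b)$. Let $\iota_{ab}$ be the sign which the crossing of $e_a$ and $e_b$ would have if $e_b$ were on top, and let $\iota_{ab}=0$ if they do not cross. Then
\[
\ell_{ab}=(w_{ab}+\iota_{ab})/2
\]
is the signed number of crossings of $e_b$ over $e_a$. We need three lemmas. The first estimates sums of products of the $\ell_{ab}$, and the other two reduce $v(f_R(\gamma))$ to such sums.

\begin{Lemma}\label{ordered}
Let $\Pi$ be a pairing of $\{1,\dots,2j\}$, and let $I_1,\dots,I_{2j}$ be intervals in $\{1,\dots,p\}$. Then, with $C_j$ depending only on $j$,
\[
\Big|\sum_{\substack{a_1<\dots<a_{2j}\\ a_i\in I_i}}\ \prod_{\{s<t\}\in\Pi}\ell_{a_sa_t}\Big|\le C_jn^{3j/2}.
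\]
\end{Lemma}

\begin{proof}
We first show that, for arbitrary weights $g_i$ with values in $[-1,1]$,
\begin{equation}\label{purew}
\sum_{a_1<\dots<a_{2j}}\ \prod_ig_i(a_i)\prod_{\{s<t\}\in\Pi}w_{a_sa_t}=O(n^{3j/2}).
\end{equation}
We may assume $j\ge1$. Let $P$ be the power of two with $n\le P<2n$. The {\it blocks of level $\nu$} are the $2^\nu$ equal consecutive parts of $\{1,\dots,P\}$. For $a<b$ there is exactly one block having $a$ in its left half and $b$ in its right half. Split the sum according to the levels $\nu_i$ of these blocks for the pairs $a_i<a_{i+1}$.

Fix the levels. The conditions of lying in a left or a right half can be absorbed in the weights. The indicator that $a_i,a_{i+1}$ lie in the same block of level $\nu_i$ equals $\E[\xi_i(a_i)\xi_i(a_{i+1})]$, where $\xi_i$ assigns independent uniform signs to these blocks. So this condition too can be absorbed, at the cost of taking an expectation. We do this for all $i$ except one for which $\nu=\nu_i$ is largest. For that $i$ we sum over the common block $I$ of $a_i$ and $a_{i+1}$.

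For fixed $I$, the sum now factors over the pairs of $\Pi$. By (\ref{disc}), a pair containing neither $i$ nor $i+1$ gives a factor $O(n^{3/2})$, independent of $I$. There are two cases for the remaining factors.
\begin{itemize}
\item If $i$ and $i+1$ lie in different pairs, one of the two factors is $O(2^{-\nu/2}n^{3/2})$ for each $I$. The absolute values of the other have sum $O(n^{3/2})$ over all $I$, because their signs can be absorbed in a weight.
\item If $\{i,i+1\}\in\Pi$, apply (\ref{disc}) within each $I$. The sum over $I$ of the absolute values of this factor is $O(2^{-\nu/2}(1+\nu)^{1/2}n^{3/2})$.
\end{itemize}
At most $(1+\nu)^{2j-1}$ choices of levels have maximum $\nu$. Summing over $\nu$ proves (\ref{purew}).

Next, the vertices are in convex position. So an edge with no end in common with $e_b$ crosses $e_b$ exactly when its ends lie on opposite sides of the line through $e_b$. Along a path of such edges, the nonzero values of $\iota_{ab}$ alternate in sign. Consequently
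\begin{equation}\label{telescope}
\Big|\sum_{a\in I}\iota_{ab}\Big|\le1\qquad\text{for every interval }I\subset\{1,\dots,b-1\}.
\end{equation}

Expand the product in the lemma, and consider a term in which $m$ pairs carry $\iota$ and $j-m$ pairs carry $w$. Among the smaller members of these $m$ pairs, select at least $m/2$ of the same parity. Fix the variables at all unselected members of the $m$ pairs. There are at most $n^{3m/2}$ ways to do so.

No two selected positions are adjacent, so we can sum over the selected variables separately. If $i$ is selected and its partner has value $b$, the sum over $a_i$ is
\[
G(a_{i+1}-1)-G(a_{i-1}),\qquad\text{where }G(x)=\sum_{a\in I_i,\ a\le x,\ a<b}\iota_{ab}
\]
and $a_0=0$. By (\ref{telescope}), $|G|\le1$. Expanding these differences leaves a bounded number of sums of the form (\ref{purew}) with $j-m$ pairs. The total is $O(n^{3m/2}n^{3(j-m)/2})$.
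\end{proof}

Fix a closed half-space, an oriented line $X$ in its boundary, and disjoint intervals $J_1,\dots,J_p$ in this order on $X$. For $S\subset\{1,\dots,p\}$, an {\it $S$-tangle} is a family of disjoint proper arcs in the half-space, taken up to isotopy, in which the arc $a\in S$ runs from the initial to the terminal point of $J_a$. These are bottom tangles in the sense of Habiro \cite{H06}. The {\it type} of a tangle is its isotopy class after the order-preserving renumbering of $S$. We write $\tau_Q$ for the subtangle of $\tau$ with indices in $Q$.

Replacing each $J_a$ $(a\in S)$ by its arc turns $X\cup\{\infty\}$ into a knot, the {\it closure}. We evaluate $v$ on tangles through their closures. Let $\mathcal V_k$ be the span of the singular tangles with at least $k$ double points, regarded as combinations of tangles by the skein relation. Then $v$ vanishes on $\mathcal V_{d+1}$. The linking number of two arcs is that of the loops which they form with their intervals.

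For tangles with disjoint index sets, define $\tau_1*\dots*\tau_s$ by cutting the half-space into $s$ wedges with edge $X$ and squeezing $\tau_i$ into the $i$th wedge. In a diagram on a half-plane bounded by $X$, each factor lies in front of the later ones. We extend $*$ multilinearly, so that $\mathcal V_k*\mathcal V_l\subset\mathcal V_{k+l}$. Finally, fix a singular two-arc tangle $\theta$ with one double point, lying on both arcs.

\begin{Lemma}\label{cluster}
To every $Q$-tangle $\tau_Q$ with $Q\ne\emptyset$ one can assign $\kappa_Q\in\mathcal V_{|Q|-1}$, depending only on its type, such that every $S$-tangle satisfies
\[
\tau=\sum\kappa_{Q_1}*\dots*\kappa_{Q_s}.
\]
The sum is over the partitions of $S$, with the parts ordered by their least elements. Moreover $\kappa_{\{a\}}=\tau_{\{a\}}$, and $\kappa_{\{a,b\}}$ is congruent modulo $\mathcal V_2$ to $\theta$ times the linking number of the two arcs.
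\end{Lemma}

\begin{proof}
Take a diagram of $\tau$ and start with $Q=\{\min S\}$. Consider all crossings at which an arc in $Q$ passes behind an arc outside $Q$. Write each such crossing, of sign $\epsilon$, as the changed crossing plus $\epsilon$ times a double point, and expand. In each term, add to $Q$ the arcs which have acquired a double point. If $Q$ has grown, repeat the step.

When this stops, the arcs of $Q$ lie in front of all the others and have at least $|Q|-1$ double points among them. The crossings among the other arcs are unchanged. The terms which end with a given $Q$ differ only in the choices made at crossings of $\tau_Q$. Hence
\[
\tau=\sum_{\min S\in Q\subset S}\kappa_Q*\tau_{S\setminus Q},
\]
where $\kappa_Q\in\mathcal V_{|Q|-1}$ depends only on the diagram of $\tau_Q$. This formula determines $\kappa_S$ recursively from the type of $\tau$, and iterating it gives the sum over partitions.

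The assertion for one arc is clear. For two arcs, the coefficients of the terms with exactly one double point add up to the linking number. Each of these terms can be turned into $\theta$ by crossing changes, so it is congruent to $\theta$ modulo $\mathcal V_2$.
\end{proof}

\begin{Lemma}\label{present}
The knot $f_R(\gamma)$ is the closure of a $\{1,\dots,p\}$-tangle $\tau$ with unknotted arcs and linking numbers $\ell_{ab}$. For each $m$, the types of the subtangles $\tau_Q$ with $|Q|\le m$ lie in a finite set depending only on $m$.
\end{Lemma}

\begin{proof}
Choose a point $o$ of the plane far below the parabola, so that the segment from $o$ to any vertex meets the convex hull of the vertices only at its end. Let $X=\{o\}\times\R$, oriented downwards, and let $J_a=\{o\}\times[-2a-1,-2a]$. We use the half-space lying over the half-plane above $o$.

The arc $a$ has three parts. First, a horizontal leg at height $-2a$ runs from $X$ to the point over the initial vertex of $e_a$. Then the arc runs over $e_a$, with heights chosen to realize the crossings of $f_R$. Last, a horizontal leg at height $-2a-1$ returns from the terminal vertex to $X$.

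In the closure, the last leg of the arc $a$ and the first leg of the arc $a+1$ can be retracted across the vertical rectangle between them. Afterwards the two remaining legs can be retracted as well. This leaves a knot with the diagram of $f_R(\gamma)$. Each arc projects to a triangle, so it is unknotted. For $a<b$, the interval and legs with index $b$ are lower than those with index $a$. So the loop $b$ can pass over the loop $a$ only at a crossing of $e_b$ over $e_a$, and their linking number is $\ell_{ab}$.

Finally, the type of $\tau_Q$ is determined by the order and coincidences of the ends of the edges $e_a$ $(a\in Q)$, together with the diagram formed by these $|Q|$ ordered oriented segments. There are finitely many possibilities for these data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots} {\rm(2)}]
Apply Lemma \ref{cluster} to the tangle of Lemma \ref{present}, and evaluate $v$. An unknotted arc in a wedge of its own can be pushed onto its interval. So the one-element parts can be omitted from each term.

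For every two-element part write $\kappa_{\{a,b\}}=\ell_{ab}\theta+\kappa'_{\{a,b\}}$ with $\kappa'_{\{a,b\}}\in\mathcal V_2$, and expand. Call the factors $\ell_{ab}\theta$ {\it light} and all the other factors {\it heavy}. A heavy factor with index set $Q$ lies in $\mathcal V_k$ for
\[
k=\max\{2,|Q|-1\}\ge2|Q|/3.
\]
Thus a term with $j$ light factors vanishes unless $j\le d$ and the heavy factors involve at most $3(d-j)/2$ indices. For each $j$, this leaves $O(n^{3(d-j)/2})$ choices of the heavy factors.

Fix one such choice. Fix also the pairing of the light indices $a_1<\dots<a_{2j}$ and their positions relative to the heavy indices. The number of possibilities is bounded. Each corresponding term is the product of its numbers $\ell_{ab}$ and a coefficient which does not depend on $a_1,\dots,a_{2j}$. By the finiteness in Lemma \ref{present}, this coefficient is bounded in terms of $v$. By Lemma \ref{ordered}, the sum of these terms is $O(n^{3j/2})$. Altogether $v(f_R(\gamma))=O(n^{3d/2})$.
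\end{proof}

\section{Applications to rectilinear embeddings}

A spatial embedding is {\it rectilinear} if it maps every edge to a segment. Morishita and Nikkuni \cite{MN21} showed that every rectilinear embedding of $K_n$ with $n\ge6$ has a Hamiltonian knot with $a_2\ge(n-5)(n-6)/720$. For the absolute value of $a_2$, the correct order turns out to be $n^4$. More generally, straight edges force larger invariants than arbitrary edges do.

\begin{Theorem}\label{linear}
Let $f$ be a rectilinear embedding of $K_n$.
\begin{enumerate}
\item For $p,q\ge3$ with $p+q\le n$, we have $cpq\le\mu_\infty(f;p,q)\le pq/2$, where $c>0$ is an absolute constant.
\item Let $v$ be a Vassiliev knot invariant of order exactly $d\ge2$. If $n$ is sufficiently large in terms of $v$, the maximum of $|v|$ over the oriented Hamiltonian knots lies between $c_vn^{2d}$ and $C_vn^{2d}$, where $c_v,C_v>0$ depend only on $v$.
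\end{enumerate}
\end{Theorem}

\begin{proof}
Two edges cross at most once in a generic projection, which gives the upper bound in (1). Bar-Natan \cite{BN95} proved that an invariant of order $d$ is $O(N^d)$ on knots with at most $N$ crossings, which gives the upper bound in (2).

For the lower bounds, perturb the vertices into general position. We use the same-type lemma of B\'ar\'any and Valtr \cite{BV98}. It states that, for each $n_0$, there is $c>0$ with the following property. Any disjoint finite sets $V_1,\dots,V_{n_0}\subset\R^3$, with union in general position, have subsets $Y_i$ with $|Y_i|\ge c|V_i|$ such that the orientation of four points taken from four different $Y_i$ depends only on their indices.

For $n\ge n_0$, apply this to sets of $\lfloor n/n_0\rfloor$ vertices. We obtain $k\ge c'n$ disjoint copies of $K_{n_0}$, each with one vertex in every $Y_i$. The orientations of quadruples determine whether a segment pierces a triangle, and in which direction. Hence, for two disjoint switches of $K_{n_0}$, the linking number between a copy of the first and a copy of the second does not depend on the copies chosen.

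(1) For $n<8$ it suffices that $\mu_\infty$ is a positive integer, by Theorem \ref{means}. Otherwise take $n_0=8$. Lemma \ref{switch} gives two disjoint switches with nonzero linking number, where we use a degenerate switch for a cycle of length three. Form disjoint cycles of lengths $p$ and $q$ containing, respectively,
\[
\min\{k,\max\{1,\lfloor p/4\rfloor\}\}\quad\text{and}\quad\min\{k,\max\{1,\lfloor q/4\rfloor\}\}
\]
copies of the two switches. Then (\ref{polar}), with all $x_i=y_j=1$, gives $\mu_\infty\ge cpq$.

(2) Take $n_0$ so large that the argument of Section 4 applies to $K_{n_0}$. The polynomial $F_0$ there is nonzero. So there are $2d$ disjoint switches for which the sum in Lemma \ref{detour} (2) has a value $\Delta\ne0$. Their linking numbers are bounded integers, because the embedding is rectilinear. Thus $\Delta$ lies in a finite set depending only on $v$, and $|\Delta|\ge c$.

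Use the $k$ copies of each switch as one of the $2d$ groups on a Hamiltonian cycle of $K_n$. The corresponding polynomial $F_0$ takes the value $4^{-d}k^{2d}\Delta$ at $(1,\dots,1)$. As in Section 4, its absolute value is a lower bound for the maximum of $|v|$.
\end{proof}

Our estimates determine orders of magnitude, but not the best constants. The first open case is the following.

\begin{Problem}
Let $m(n)$ be the minimum, over all spatial embeddings of $K_n$, of the largest absolute linking number of a $2$-component link. Does $m(n)/n^{3/2}$ converge, and if so, to what limit?
\end{Problem}

\end{document}
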